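\documentclass[11pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{nota}[thm]{Notation}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\renewcommand{\phi}{\varphi}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\ep}{\varepsilon}
\newcommand{\dt}{\delta}
\newcommand{\vo}{\varpi}
\newcommand{\wtd}{\widetilde}
\newcommand{\Ped}{\operatorname{Ped}}
\newcommand{\CA}{$C^*$-algebra}

\title{Sums of commuting order zero maps and $\cZ$-stability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $A$ be a separable non-elementary simple amenable \CA, unital or not.
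H.~Lin proved that, when the tracial cone of $A$ has a basis satisfying his
condition (C), $\cZ$-stability is equivalent to strict comparison together
with stable rank one. We give a short proof, assuming only that the extremal
boundary of the basis is a countable union of compact finite dimensional sets.
The main step, the uniform McDuff property, is obtained with no hypothesis on
comparison, rank or oscillation.
\end{abstract}

\section{Introduction}

Classification by $K$-theory and traces applies to those separable simple
amenable \CA s which absorb the Jiang--Su algebra $\cZ$, so one wants to
recognize this property from more elementary data. Toms and Winter predicted
that three conditions on a separable non-elementary simple amenable \CA\ $A$
coincide:

\smallskip
(i) strict comparison of positive elements,

(ii) $A\cong A\otimes\cZ$,

(iii) finiteness of the nuclear dimension.
\smallskip

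R\o rdam \cite{Ro} proved (ii) $\Rightarrow$ (i), and
(ii) $\Leftrightarrow$ (iii) was completed in \cite{Wi,Ti,CETWW,CE1}.
Matui and Sato \cite{MS} reduced (i) $\Rightarrow$ (ii) to finding
approximately central order zero maps $M_k\to A$ which are nearly unital in
all traces at once. The existence of such maps is now called the uniform McDuff
property. They found the maps when there are finitely many extremal traces.
Compact finite dimensional extremal boundaries were treated in
\cite{KR,Sa2,TWW}, and certain non-compact ones in \cite{Zh}.

Lin \cite[Theorem 5.6]{Lin1} reached boundaries which are neither compact nor
finite dimensional, and allowed $A$ to be stably projectionless. He proved
(i) $\Rightarrow$ (ii) when the tracial cone has a basis satisfying a condition
(C) and $A$ has tracial approximate oscillation zero (equivalently, stable rank
one). In \cite{Lin2} he extended this to $\sigma$-compact countable-dimensional
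boundaries. The conjecture has since been settled in general, by Evington, Hua,
Schafhauser, Seth, Tikuisis and White \cite{EHSSTW} together with Thiel
\cite{Th}, and in preprints of OpenAI \cite{OA1,OA2}. These works contain Lin's
theorem. The proof in \cite{EHSSTW} develops a regularity theory for tracially
complete \CA s and a version of Popa's local quantization for them. In
\cite{OA2}, uniform property $\Gamma$ is deduced from real rank zero of the
tracial ultrapower. Like \cite{Lin1,Lin2}, both depend on a large supply of
projections modulo the trace kernel.

Here we show that Lin's theorem needs no such supply. If $T(A)$ is compact and
its extremal boundary is a countable union of compact finite dimensional sets,
then $A$ is uniformly McDuff, with no regularity assumption at all
(Theorem \ref{TMcD}). The proof starts from Connes' theorem at a single trace
and uses only elementary gluing. It does not quote the finite dimensional case,
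which is reproved along the way. Lin's theorem follows (Theorem \ref{TMain}),
with only the topological half of condition (C) as hypothesis. Oscillation zero
is used once, to pass from a stably projectionless algebra to a hereditary
subalgebra whose tracial state space is compact.

The idea is as follows. Two almost commuting order zero maps $\phi,\psi$ can be
merged into one, $\theta$, with $1-\theta(1)\approx(1-\phi(1))(1-\psi(1))$.
Nothing is lost in trace, but the commutator estimates get worse. We must merge
maps $\phi_1,\dots,\phi_N$, one for each piece of the boundary, and $N$ is known
only after the maps have been chosen. If they are merged in the order of their
choice, the error of $\phi_1$ is magnified an unknown number of times. Lin
avoids this by cutting down with approximate projections, and the construction
of these takes up much of \cite{Lin1}. We merge the maps in the
\emph{opposite} order. Then $\phi_n$ takes part in only $n$ mergers, whatever
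$N$ is, and its tolerance can be fixed in advance.

This reversal is the new ingredient, and the others have known sources. The
merger of two maps is a variant of a lemma of Kirchberg and R\o rdam
\cite[Lemma 7.6]{KR}. Induction over boundaries of small open sets is Sato's
method \cite[Proposition 5.1]{Sa2}. Central sequences with prescribed traces
appear in \cite{Sa2,TWW,Oz}. Exhausting the boundary by compact sets and then
using compactness of $T(A)$ is Lin's plan \cite[Lemmas 4.2 and 5.5]{Lin1}.

Section 2 fixes notation and states the results we quote. Section 3 lifts matrix
algebras and affine functions to central sequences. Section 4 shows how to add
order zero maps, and Section 5 proves the theorems.

\section{Preliminaries}

\begin{nota}
For a \CA\ $A$, we write $A^{\bf 1}$ for the closed unit ball, $\wtd A$ for the
minimal unitization and $T(A)$ for the set of tracial states, each extended to
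a state of $\wtd A$. For $\tau\in T(A)$ and positive contractions
$x,y\in\wtd A$,
\begin{equation}\label{Etrace}
\max\{0,\ \tau(x)+\tau(y)-1\}\le\tau(xy)\le\min\{\tau(x),\tau(y)\}.
\end{equation}
We fix a free ultrafilter $\vo$ on $\N$. The norm ultrapower of $A$ is
$A_\vo$, and it contains $A$ as the constant sequences.
\end{nota}

\begin{df}
By an \emph{order zero map} we mean a completely positive contraction
$\phi:M_k\to D$ which preserves orthogonality. These are exactly the maps
$x\mapsto\rho(\mathrm{id}_{(0,1]}\otimes x)$, where
$\rho:C_0((0,1])\otimes M_k\to D$ is a homomorphism \cite{WZ}. A unital one is
a homomorphism. Order zero maps lift along surjections of \CA s
\cite[Theorem 4.9]{Lo}. In particular, an order zero map
$\theta:M_k\to A_\vo$ is represented by a sequence of order zero maps
$\theta_n:M_k\to A$.

Let $R(\phi)$ be the compact set $\phi(M_k^{\bf 1})$. For non-empty
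$\cF\subset D^{\bf 1}$ put
\[
\|[\phi,\cF]\|=\sup\{\|\phi(x)a-a\phi(x)\|:x\in M_k^{\bf 1},\ a\in\cF\}.
\]
Note that $\|[\phi,R(\psi)]\|=\|[\psi,R(\phi)]\|$. Given non-empty sets
$\cF_n\subset A^{\bf 1}$, let $\cF_\vo\subset A_\vo$ consist of the classes of
sequences $\{a_n\}$ with $a_n\in\cF_n$. If $\{\theta_n\}$ represents $\theta$,
then
\begin{equation}\label{Elim}
\lim_{n\to\vo}\|[\theta_n,\cF_n]\|=\|[\theta,\cF_\vo]\|.
\end{equation}
Indeed, choose $x_n$ and $a_n$ which come within $1/n$ of the $n$-th supremum,
and note that $\{x_n\}$ converges along $\vo$. If every $\cF_n$ is the same
compact set $\cF$, then $\cF_\vo=\cF$.
\end{df}

\begin{df}[{\cite[Definition 4.2]{CETW}}]
Let $A$ be separable with $T(A)$ non-empty and compact. Let $A^\vo$ be the
quotient of $l^\infty(A)$ by the sequences with
$\lim_{n\to\vo}\sup_{\tau\in T(A)}\tau(a_n^*a_n)=0$. One calls $A$
\emph{uniformly McDuff} if there is a unital homomorphism $M_k\to A^\vo\cap A'$
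for every $k\ge2$.
\end{df}

\begin{df}
Let $A$ be separable, simple and amenable, so that its quasitraces are traces
\cite{Ha}. Let $\wtd T(A)$ be the cone of densely defined lower semicontinuous
traces on $A\otimes\cK$, with the topology of pointwise convergence on the
Pedersen ideal $\Ped(A\otimes\cK)$. Assume that $\wtd T(A)\ne\{0\}$. A
\emph{basis} is a compact convex set $S\subset\wtd T(A)\setminus\{0\}$ which
meets each ray of the cone exactly once.

Put $d_\tau(a)=\lim_n\tau(a^{1/n})$ for $a\in(A\otimes\cK)_+$. Then $A$ has
\emph{strict comparison} if $a$ is Cuntz subequivalent to $b$ whenever
$d_\tau(a)<d_\tau(b)$ for all non-zero $\tau\in\wtd T(A)$. For
\emph{tracial approximate oscillation zero} (also called T-tracial approximate
oscillation zero) see \cite[Definition 5.1]{FL}. We use it only through
Theorem \ref{Tknown}(a).
\end{df}

\subsection{Extremal boundaries}

\begin{df}
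A metrizable compact convex set $S$ satisfies \emph{condition} (C$_0$) if its
extremal boundary $\partial_e(S)$ is a countable union of compact sets of
finite covering dimension.
\end{df}

Condition (C) of \cite[Definition 2.13]{Lin1} asks for such a decomposition
with two extra properties: a disjointness requirement, and the requirement that
certain faces built from the pieces be closed. So (C) implies (C$_0$). The
converse fails by \cite[Example 2.19(7)]{Lin1}.

If $A$ is separable and $T(A)$ is non-empty and compact, then $T(A)$ is a
closed face of $T(\wtd A)$, and hence a metrizable Choquet simplex. We need
three textbook facts.

\begin{itemize}
\item[(E1)] A continuous real function on a compact subset of the extremal
boundary of a Choquet simplex has a continuous affine extension of the same
norm \cite[Theorem 11.14]{Go}.
\item[(E2)] An upper semicontinuous affine function on a compact convex set
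attains its maximum at an extreme point (Bauer's maximum principle; see
\cite{Al}).
\item[(E3)] In a compact metrizable space of dimension at most $d$, each point
has arbitrarily small open neighborhoods whose boundaries have dimension at
most $d-1$. Only the empty set has dimension $-1$. See \cite[Chapter 1]{En}.
\end{itemize}

\subsection{Quoted results}

Both of the following theorems are also inputs to \cite{Lin1}. The second is
needed only for Theorem \ref{TMain} and its corollary.

\begin{thm}[{Sato \cite{Sa1}; see \cite[Theorem 3.3]{KR}}]\label{Tsurj}
Let $\tau$ be a faithful tracial state on a separable unital \CA\ $D$, and let
$N^\vo$ be the tracial ultrapower of $N=\pi_\tau(D)''$. Then the natural map
$D_\vo\cap D'\to N^\vo\cap N'$ is onto.
\end{thm}

\begin{thm}\label{Tknown}
Let $A$ be a separable non-elementary simple amenable \CA\ with
$\wtd T(A)\neq\{0\}$.
\begin{itemize}
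\item[\rm(a)] {\rm(\cite[Theorems 1.1 and 7.12]{FL}; see also \cite{APRT}.)}
Suppose that $A$ has strict comparison. Then $A$ has tracial approximate
oscillation zero if and only if it has stable rank one. In that case, for every
non-zero $e\in\Ped(A\otimes\cK)_+$ there is $b\in(A\otimes\cK)_+$ with
$d_\tau(b)=\tau(e)$ for all $\tau\in\wtd T(A)$.
\item[\rm(b)] {\rm(\cite{Ro}, \cite[Corollary 6.8]{FLL}.)}
If $A$ is $\cZ$-stable, then it has strict comparison and stable rank one.
\item[\rm(c)] {\rm(\cite{Wi,Ti,CETWW,CE1}.)}
$A$ is $\cZ$-stable if and only if its nuclear dimension is finite.
\item[\rm(d)] {\rm(Matui--Sato \cite{MS}; in this form \cite{Ja} and
\cite[Theorem 3.2]{CE2}.)}
Suppose that all densely defined lower semicontinuous traces on $A$ are bounded
and that $T(A)$ is compact. If $A$ has strict comparison and is uniformly
McDuff, then $A$ is $\cZ$-stable.
\end{itemize}
\end{thm}

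\section{Lifting}

From here through Lemma \ref{Ldim}, $A$ is a separable non-elementary simple
amenable \CA, $T=T(A)$ is non-empty and compact, and $k\ge2$ is fixed. The
letters $\cF$ and $\cG$ denote non-empty compact subsets of $A^{\bf 1}$.

\begin{df}
An order zero map $\phi:M_k\to A$ is \emph{$(\cF,\ep)$-large on} $X\subset T$ if
\[
\|[\phi,\cF]\|<\ep\qquad\text{and}\qquad
\tau(1-\phi(1))<\ep\ \text{ for all }\tau\in X.
\]
We call $X$ a \emph{McDuff set} if such a map exists for every $\cF$ and every
$\ep>0$.
\end{df}

The goal is to show that $T$ is a McDuff set. We start from the standard
observation of \cite{MS}.

\begin{lem}\label{Lpoint}
If $\tau\in\partial_e(T)$, then $\{\tau\}$ is a McDuff set.
\end{lem}

\begin{proof}
Since $A$ is simple and essential in $\wtd A$, the trace $\tau$ is faithful on
$\wtd A$. The algebra $N=\pi_\tau(\wtd A)''=\pi_\tau(A)''$ is an injective
II$_1$ factor with separable predual. It is hyperfinite by \cite{Co}, so $M_k$
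embeds unitally in $N^\vo\cap N'$. By Theorem \ref{Tsurj}, the embedding lifts
to an order zero map into $(\wtd A)_\vo\cap A'$. Represent this by order zero
maps $\phi_n:M_k\to\wtd A$. They take values in $A$, because
$C_0((0,1])\otimes M_k$ has no characters. We have
$\lim_{n\to\vo}\tau(\phi_n(1))=1$, and $\lim_{n\to\vo}\|[\phi_n,\cF]\|=0$ for
every $\cF$ by \eqref{Elim}.
\end{proof}

The next lemma is known (compare \cite{Sa2,TWW,Oz}). We prove it by the
convexity argument used for quasicentral approximate units \cite{Ar}.

\begin{lem}\label{Lcentral}
Let $f:T\to[-1,1]$ be continuous and affine. There are self-adjoint
contractions $h_n\in A$ such that $\|h_na-ah_n\|\to0$ for all $a\in A$, and
$|\tau(h_n)-f(\tau)|<1/n$ for all $\tau\in T$.
\end{lem}

\begin{proof}
Let $Z$ be the center of the finite summand of $A^{**}$. Composition with the
center-valued trace identifies the normal states of $Z$ affinely with $T$.
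Since $Z$ is the dual of its predual, there is a self-adjoint contraction
$z\in Z$ with $\tau(z)=f(\tau)$ for all $\tau\in T$. By Kaplansky's density
theorem, $z$ is the weak$^*$ limit of a net $\{y_\lambda\}$ of self-adjoint
contractions in $A$.

As $z$ is central, $[y_\lambda,a]\to0$ weakly in $A$ for each $a\in A$. The
functions $\hat y_\lambda(\tau)=\tau(y_\lambda)$ converge pointwise to $f$.
They therefore converge weakly in $C(T)$, since integrating a continuous affine
function against a probability measure amounts to evaluating it at the
barycenter. Let $\{a_j\}$ be a dense sequence in $A$. For each $n$,
\[
(\hat y_\lambda-f,\ [y_\lambda,a_1],\dots,[y_\lambda,a_n])\to0
\quad\text{weakly in }C(T)\oplus A^n.
\]
By the Hahn--Banach theorem, some convex combination $h_n$ of the $y_\lambda$
makes all $n+1$ entries smaller than $1/n$ in norm.
\end{proof}

\section{Sums of order zero maps}

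Over disjoint compact sets of extremal traces, maps can be added with no change
in $\ep$.

\begin{lem}\label{Ldisjoint}
Let $K_1,\dots,K_m\subset\partial_e(T)$ be pairwise disjoint compact sets.
Suppose that, for each $i$, some order zero map is $(\cF,\ep)$-large on $K_i$.
Then some order zero map is $(\cF,\ep)$-large on $K_1\cup\dots\cup K_m$.
\end{lem}

\begin{proof}
It is enough to treat two sets $K_+$ and $K_-$, with maps $\phi_+$ and
$\phi_-$. By (E1) there is a continuous affine $f:T\to[-1,1]$ with $f=\pm1$ on
$K_\pm$. Take $\{h_n\}$ from Lemma \ref{Lcentral}, and let $h\in A_\vo\cap A'$
be its class. The positive and negative parts $h_+,h_-$ are orthogonal
contractions which commute with $A$. Hence
\[
\theta(x)=h_+\phi_+(x)+h_-\phi_-(x)
\]
defines an order zero map $M_k\to A_\vo$, and
$\|[\theta,\cF]\|\le\max_\pm\|[\phi_\pm,\cF]\|<\ep$. Represent $\theta$ by
order zero maps $\theta_n$, and put
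\[
\eta_n=\|\theta_n(1)-(h_n)_+\phi_+(1)-(h_n)_-\phi_-(1)\|,
\]
so that $\lim_{n\to\vo}\eta_n=0$. For $\tau\in K_\pm$ we have
$\tau((h_n)_\pm)\ge\pm\tau(h_n)>1-1/n$. Then \eqref{Etrace} gives
\[
\tau(\theta_n(1))\ge\tau((h_n)_\pm\phi_\pm(1))-\eta_n
\ge\tau(\phi_\pm(1))-1/n-\eta_n.
\]
By compactness, $\inf_{\tau\in K_\pm}\tau(\phi_\pm(1))>1-\ep$. Together with
\eqref{Elim}, this shows that $\theta_n$ is $(\cF,\ep)$-large on $K_+\cup K_-$
for $\vo$-almost all $n$.
\end{proof}

In general we merge two maps by rotating one into the other, as in
\cite[Lemma 7.6]{KR}. It is essential that $\dt(\ep)$ below does not depend on
$\cF$.

\begin{lem}\label{Lmerge}
For each $\ep>0$ there is $\dt=\dt(\ep)\in(0,\ep/2)$ with the following
property. If $\cF$ and order zero maps $\phi,\psi:M_k\to A$ satisfy
\[
\|[\phi,\cF]\|<\dt\qquad\text{and}\qquad\|[\psi,\cF\cup R(\phi)]\|<\dt,
\]
then there is an order zero map $\theta:M_k\to A$ such that
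\begin{equation}\label{Emerge}
\|[\theta,\cF]\|<\ep\qquad\text{and}\qquad
\|(1-\theta(1))-(1-\phi(1))(1-\psi(1))\|<\ep.
\end{equation}
In particular, for all $\tau\in T$,
\begin{equation}\label{Emin}
\tau(1-\theta(1))<\ep+\min\{\tau(1-\phi(1)),\ \tau(1-\psi(1))\}.
\end{equation}
\end{lem}

\begin{proof}
Suppose first that $\phi,\psi$ are order zero maps with commuting ranges which
generate a \CA\ $D$. The unitized cone
$E=\{g\in C([0,1],M_k):g(0)\in\C1\}$ is amenable, so $\phi$ and $\psi$ induce a
unital homomorphism $\pi:E\otimes E\to\wtd D$. Here $E\otimes E$ is the algebra
of continuous functions $g:[0,1]^2\to M_k\otimes M_k$ with
\[
g(s,0)\in M_k\otimes1\qquad\text{and}\qquad g(0,t)\in1\otimes M_k.
\]
The map $\pi$ sends the functions $s(x\otimes1)$ and $t(1\otimes x)$ to
$\phi(x)$ and $\psi(x)$, and it sends functions vanishing at $(0,0)$ into $D$.
Let $\{u_r\}_{r\in[0,1]}$ be a continuous path of unitaries in $M_k\otimes M_k$
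from $1$ to the flip. Put $\Theta(x)(0,0)=0$, and elsewhere
\[
\Theta(x)(s,t)=(s+t-st)\,u_r(x\otimes1)u_r^*,\qquad r=\frac{t}{s+t}.
\]
This function is continuous. It equals $s(x\otimes 1)$ when $t=0$, and
$t(1\otimes x)$ when $s=0$. So $\Theta$ is an order zero map into $E\otimes E$,
and $\theta=\pi\circ\Theta$ is an order zero map into $D$ with
\[
1-\theta(1)=(1-\phi(1))(1-\psi(1)).
\]

Now suppose that no $\dt$ works for some $\ep$, and choose counterexamples
$\cF_n,\phi_n,\psi_n$ with tolerances tending to $0$. The induced maps
$\phi,\psi:M_k\to A_\vo$ commute with each other and with $\cF_\vo$. The map
$\theta$ constructed above takes values in the \CA\ they generate, so it also
commutes with $\cF_\vo$. Represent it by order zero maps $\theta_n$. By
\eqref{Elim}, $\theta_n$ satisfies \eqref{Emerge} for $\cF_n,\phi_n,\psi_n$ for
$\vo$-almost all $n$, a contradiction. Finally, \eqref{Emin} follows from
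\eqref{Emerge} and \eqref{Etrace}.
\end{proof}

\begin{cor}\label{Cunion}
A finite union of McDuff sets is a McDuff set.
\end{cor}

\begin{proof}
Let $X,Y$ be McDuff sets, fix $\cF$ and $\ep$, and put $\dt=\dt(\ep)$. Choose
$\phi$ which is $(\cF,\dt)$-large on $X$, and then $\psi$ which is
$(\cF\cup R(\phi),\dt)$-large on $Y$. The map $\theta$ of Lemma \ref{Lmerge} is
$(\cF,2\ep)$-large on $X\cup Y$.
\end{proof}

The next lemma is the point of the paper.

\begin{lem}\label{Lcount}
If $\partial_e(T)$ is covered by McDuff sets $X_1,X_2,\dots$, then $T$ is a
McDuff set.
\end{lem}

\begin{proof}
Fix $\cF_0$ and $\ep>0$. Put $\ep_0=\ep$ and $\ep_n=\dt(\ep_{n-1})$, so that
$\sum_{n\ge0}\ep_n<2\ep$. For $n=1,2,\dots$, choose $\phi_n$ which is
$(\cF_{n-1},\ep_n)$-large on $X_n$, and put $\cF_n=\cF_{n-1}\cup R(\phi_n)$.

We first decide how many of these maps are needed. Put
\[
c_n=1-\phi_n(1),\qquad y_n=c_1c_2\cdots c_n,\qquad g_n(\tau)=\tau(y_ny_n^*),
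\]
with $y_0=1$. The functions $g_n$ are continuous and affine on $T$. They
decrease, because $y_ny_n^*=y_{n-1}c_n^2y_{n-1}^*\le y_{n-1}y_{n-1}^*$. For
$\tau\in X_n$ we have $g_n(\tau)=\tau(y_n^*y_n)\le\tau(c_n^2)<\ep$. Thus
$\lim_ng_n$ is upper semicontinuous, affine, and less than $\ep$ on
$\partial_e(T)$. By (E2) it is less than $\ep$ on $T$. So the increasing open
sets $\{g_n<\ep\}$ cover the compact set $T$, and there is $N$ with
\begin{equation}\label{EN}
|\tau(y_N)|\le g_N(\tau)^{1/2}<\sqrt\ep\qquad\text{for all }\tau\in T.
\end{equation}

Now we merge $\phi_N,\phi_{N-1},\dots,\phi_1$, in this order. Put $\theta_N=0$.
Suppose that $1\le n\le N$ and that $\theta_n$ is an order zero map with
$\|[\theta_n,\cF_n]\|<\ep_n$. Since $\cF_n=\cF_{n-1}\cup R(\phi_n)$ and
$\ep_n=\dt(\ep_{n-1})$, Lemma \ref{Lmerge} applies to $\cF_{n-1}$, $\phi_n$ and
$\theta_n$. It gives an order zero map $\theta_{n-1}$ with
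\[
\|[\theta_{n-1},\cF_{n-1}]\|<\ep_{n-1}\qquad\text{and}\qquad
\|(1-\theta_{n-1}(1))-c_n(1-\theta_n(1))\|<\ep_{n-1}.
\]
We arrive at $\theta_0$, with $\|[\theta_0,\cF_0]\|<\ep$. Multiplying the
second estimate on the left by the contraction $y_{n-1}$ and summing over $n$,
we get $\|(1-\theta_0(1))-y_N\|<2\ep$. By \eqref{EN}, $\theta_0$ is
$(\cF_0,2\ep+\sqrt\ep)$-large on $T$.
\end{proof}

\section{The main results}

We first recover the finite dimensional case (compare \cite{KR,Sa2,TWW,Zh}).

\begin{lem}\label{Ldim}
Every compact set $K\subset\partial_e(T)$ of finite covering dimension is a
McDuff set.
\end{lem}

\begin{proof}
We use induction on $\dim K$, starting with the empty set. Fix $\cF$ and $\ep$,
and put $\dt=\dt(\ep)$. By Lemma \ref{Lpoint}, each point of $K$ has an order
zero map which is $(\cF,\dt)$-large at that point, and hence on a neighborhood
of it. By (E3) and compactness, there are relatively open sets $U_1,\dots,U_m$
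covering $K$, whose boundaries in $K$ have dimension less than $\dim K$, and
order zero maps $\phi_i$ which are $(\cF,\dt)$-large on $U_i$.

The union $L$ of these boundaries is a McDuff set, by the inductive hypothesis
and Corollary \ref{Cunion}. Choose $\psi$ which is
$(\cF\cup R(\phi_1)\cup\dots\cup R(\phi_m),\dt)$-large on $L$, and put
\[
Y=\{\tau\in K:\tau(1-\psi(1))\ge\dt\},\qquad \cG=\cF\cup R(\psi).
\]
The compact set $Y$ misses $L$, so each $Y\cap U_i$ is closed and open in $Y$.
Therefore the sets $Y_i=(Y\cap U_i)\setminus\bigcup_{j<i}U_j$ are compact and
partition $Y$. By the choice of $\psi$, the map $\phi_i$ is $(\cG,\dt)$-large
on $Y_i$. Lemma \ref{Ldisjoint} now gives a single map $\phi$ which is
$(\cG,\dt)$-large on $Y$.

Apply Lemma \ref{Lmerge} to $\cF$, $\phi$ and $\psi$. For each $\tau\in K$, one
of $\tau(1-\phi(1))$ and $\tau(1-\psi(1))$ is less than $\dt$. By \eqref{Emin},
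the resulting map $\theta$ is $(\cF,2\ep)$-large on $K$.
\end{proof}

\begin{thm}\label{TMcD}
Let $A$ be a separable non-elementary simple amenable \CA\ such that $T(A)$ is
non-empty, compact and satisfies condition {\rm(C$_0$)}. Then $A$ is uniformly
McDuff.
\end{thm}

\begin{proof}
Fix $k\ge2$. By Lemmas \ref{Ldim} and \ref{Lcount}, $T(A)$ is a McDuff set.
Take increasing finite sets $\cF_n$ with dense union in $A^{\bf 1}$, and order
zero maps $\phi_n$ which are $(\cF_n,1/n)$-large on $T(A)$. They induce an
order zero map $M_k\to A^\vo\cap A'$. It is unital, since
$\tau((1-\phi_n(1))^2)<1/n$ for all $\tau\in T(A)$. Hence it is a homomorphism.
\end{proof}

Since (C) implies (C$_0$), the following contains \cite[Theorem 5.6]{Lin1}.

\begin{thm}\label{TMain}
Let $A$ be a separable non-elementary simple amenable \CA\ such that
$\wtd T(A)\ne\{0\}$ has a basis $S$ satisfying condition {\rm(C$_0$)}. These
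four conditions on $A$ are equivalent:

{\rm(1)} strict comparison and tracial approximate oscillation zero;

{\rm(2)} strict comparison and stable rank one;

{\rm(3)} $\cZ$-stability;

{\rm(4)} finite nuclear dimension.
\end{thm}

\begin{proof}
Parts (a), (b) and (c) of Theorem \ref{Tknown} give (1) $\Leftrightarrow$ (2),
(3) $\Rightarrow$ (2) and (3) $\Leftrightarrow$ (4). It remains to prove
(1) $\Rightarrow$ (3).

Fix a non-zero $e\in\Ped(A\otimes\cK)_+$. By Theorem \ref{Tknown}(a), there is
$b\in(A\otimes\cK)_+$ with $d_\tau(b)=\tau(e)$ for all $\tau\in\wtd T(A)$. Put
$B=\overline{b(A\otimes\cK)b}$. By Brown's theorem \cite{Br}, $B$ is stably
isomorphic to $A$. So $B$ is separable, non-elementary, simple and amenable,
and it has strict comparison.

Restriction is an isomorphism from $\wtd T(A)$ onto the cone of densely defined
lower semicontinuous traces on $B$, and $\|\tau|_B\|=d_\tau(b)=\tau(e)$. Thus
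all these traces are bounded, and
\[
\gamma:S\to T(B),\qquad\gamma(\tau)=\tau|_B/\tau(e),
\]
is a bijection. It is continuous, because $\tau(e)$ is continuous and strictly
positive on $S$ and $B\cap\Ped(A\otimes\cK)$ is dense in $B$. Hence $T(B)$ is
compact and $\gamma$ is a homeomorphism. The extreme points of $S$ and of
$T(B)$ both correspond to the extreme rays of the cone, so $\gamma$ carries
$\partial_e(S)$ onto $\partial_e(T(B))$. Therefore $T(B)$ satisfies (C$_0$).

By Theorem \ref{TMcD}, $B$ is uniformly McDuff, and by Theorem \ref{Tknown}(d)
it is $\cZ$-stable. So is $A$, since $\cZ$-stability is invariant under stable
isomorphism \cite[Section 3]{TW}.
\end{proof}

\begin{cor}
Let $A$ be a separable non-elementary simple amenable \CA\ such that
$\wtd T(A)\ne\{0\}$ has a basis $S$. Suppose that either

{\rm(a)} $S$ satisfies {\rm(C$_0$)} and $A\otimes\cK$ contains a non-zero
projection, or

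{\rm(b)} $\partial_e(S)$ is countable.

\noindent Then strict comparison, $\cZ$-stability and finite nuclear dimension
are equivalent for $A$.
\end{cor}

\begin{proof}
In case (a), take both $e$ and $b$ to be the projection in the preceding proof.
Then (1) $\Rightarrow$ (3) uses only strict comparison. In case (b), $S$
satisfies (C$_0$), and $A$ has tracial approximate oscillation zero by
\cite[Theorem 5.9]{FL}.
\end{proof}

\begin{rem}
The proof of Lemma \ref{Ldim} uses only that points of $K$ have arbitrarily
small neighborhoods whose boundaries are McDuff sets. It therefore works
unchanged as a transfinite induction on the small transfinite dimension of $K$.
Every compact metrizable countable-dimensional space has such a dimension
\cite[Corollary 7.1.32]{En}. So Theorems \ref{TMcD} and \ref{TMain} hold
whenever the extremal boundary is $\sigma$-compact and countable-dimensional,
and this also reproves \cite[Theorem 1.1]{Lin2}.

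The method does not reach arbitrary simplices, and so it does not replace
\cite{EHSSTW,OA1,OA2} for the full conjecture. Indeed, Theorem \ref{TMcD} needs
some hypothesis on the traces. Toms \cite{To} has constructed a unital
separable non-elementary simple amenable \CA\ without uniform property
$\Gamma$, and such an algebra is not uniformly McDuff \cite[Theorem 4.6]{CETW}.
\end{rem}

\begin{thebibliography}{99}
\small

\bibitem{Al} E. M. Alfsen, \emph{Compact convex sets and boundary integrals},
Springer, 1971.

\bibitem{APRT} R. Antoine, F. Perera, L. Robert and H. Thiel,
\emph{$C^*$-algebras of stable rank one and their Cuntz semigroups},
Duke Math. J. 171 (2022).

\bibitem{Ar} W. Arveson, \emph{Notes on extensions of $C^*$-algebras},
Duke Math. J. 44 (1977).

\bibitem{Br} L. G. Brown, \emph{Stable isomorphism of hereditary subalgebras of
$C^*$-algebras}, Pacific J. Math. 71 (1977).

\bibitem{CE1} J. Castillejos and S. Evington, \emph{Nuclear dimension of simple
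stably projectionless $C^*$-algebras}, Anal. PDE 13 (2020).

\bibitem{CE2} J. Castillejos and S. Evington, \emph{Stabilising uniform
property $\Gamma$}, Proc. Amer. Math. Soc. 149 (2021); arXiv:2010.05792.

\bibitem{CETW} J. Castillejos, S. Evington, A. Tikuisis and S. White,
\emph{Uniform property $\Gamma$}, Int. Math. Res. Not. (2022);
arXiv:1912.04207.

\bibitem{CETWW} J. Castillejos, S. Evington, A. Tikuisis, S. White and
W. Winter, \emph{Nuclear dimension of simple $C^*$-algebras},
Invent. Math. 224 (2021).

\bibitem{Co} A. Connes, \emph{Classification of injective factors},
Ann. of Math. 104 (1976).

\bibitem{En} R. Engelking, \emph{Theory of dimensions, finite and infinite},
Heldermann, 1995.

\bibitem{EHSSTW} S. Evington, S. Hua, C. Schafhauser, A. Seth, A. Tikuisis and
S. White, \emph{Regular simple nuclear $C^*$-algebras}, arXiv:2610.09390.

\bibitem{FLL} X. Fu, K. Li and H. Lin, \emph{Tracial approximate divisibility
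and stable rank one}, J. London Math. Soc. 106 (2022).

\bibitem{FL} X. Fu and H. Lin, \emph{Tracial oscillation zero and stable rank
one}, Canad. J. Math.; arXiv:2112.14007.

\bibitem{Go} K. R. Goodearl, \emph{Partially ordered abelian groups with
interpolation}, Amer. Math. Soc., 1986.

\bibitem{Ha} U. Haagerup, \emph{Quasitraces on exact $C^*$-algebras are
traces}, C. R. Math. Acad. Sci. Soc. R. Can. 36 (2014).

\bibitem{Ja} B. Jacelon, \emph{$\cZ$-stability, finite dimensional tracial
boundaries and continuous rank functions}, M\"unster J. Math. 6 (2013).

\bibitem{KR} E. Kirchberg and M. R\o rdam, \emph{Central sequence
$C^*$-algebras and tensorial absorption of the Jiang--Su algebra},
J. Reine Angew. Math. 695 (2014).

\bibitem{Lin1} H. Lin, \emph{Tracial oscillation zero and $\cZ$-stability},
arXiv:2112.12036.

\bibitem{Lin2} H. Lin, \emph{Tracial approximation and $\cZ$-stability},
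J. Noncommut. Geom. (2026); arXiv:2205.04013.

\bibitem{Lo} T. A. Loring, \emph{$C^*$-algebras generated by stable relations},
J. Funct. Anal. 112 (1993).

\bibitem{MS} H. Matui and Y. Sato, \emph{Strict comparison and
$\cZ$-absorption of nuclear $C^*$-algebras}, Acta Math. 209 (2012).

\bibitem{OA1} OpenAI, \emph{Cuntz comparison and Jiang--Su absorption},
preprint, September 2026, github.com/openai/math.

\bibitem{OA2} OpenAI, \emph{Tracial projection methods and uniform property
Gamma}, preprint, September 2026, github.com/openai/math.

\bibitem{Oz} N. Ozawa, \emph{Dixmier approximation and symmetric amenability
for $C^*$-algebras}, J. Math. Sci. Univ. Tokyo 20 (2013).

\bibitem{Ro} M. R\o rdam, \emph{The stable and the real rank of
$\cZ$-absorbing $C^*$-algebras}, Internat. J. Math. 15 (2004).

\bibitem{Sa1} Y. Sato, \emph{Discrete amenable group actions on von Neumann
algebras and invariant nuclear $C^*$-subalgebras}, arXiv:1104.4339.

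\bibitem{Sa2} Y. Sato, \emph{Trace spaces of simple nuclear $C^*$-algebras with
finite-dimensional extreme boundary}, arXiv:1209.3000.

\bibitem{Th} H. Thiel, \emph{Ranks of operators and pureness of
$C^*$-algebras}, arXiv:2610.06761.

\bibitem{Ti} A. Tikuisis, \emph{Nuclear dimension, $\cZ$-stability, and
algebraic simplicity for stably projectionless $C^*$-algebras},
Math. Ann. 359 (2014).

\bibitem{To} A. S. Toms, \emph{Schubert calculus and uniform property
$\Gamma$}, arXiv:2606.12188.

\bibitem{TWW} A. S. Toms, S. White and W. Winter, \emph{$\cZ$-stability and
finite-dimensional tracial boundaries}, Int. Math. Res. Not. (2015);
arXiv:1209.3292.

\bibitem{TW} A. S. Toms and W. Winter, \emph{Strongly self-absorbing
$C^*$-algebras}, Trans. Amer. Math. Soc. 359 (2007).

\bibitem{Wi} W. Winter, \emph{Nuclear dimension and $\cZ$-stability of pure
$C^*$-algebras}, Invent. Math. 187 (2012).

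\bibitem{WZ} W. Winter and J. Zacharias, \emph{Completely positive maps of
order zero}, M\"unster J. Math. 2 (2009).

\bibitem{Zh} W. Zhang, \emph{Tracial state space with non-compact extreme
boundary}, J. Funct. Anal. 267 (2014).

\end{thebibliography}

\end{document}
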